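\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Dih}{\mathrm{Dih}_8}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}

\begin{document}
\title{The eventual paracanonical maps and monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{eventual paracanonical map, M-regular sheaves, inertia groups}
\subjclass[2020]{14E05, 14E20, 14F17, 14J30}

\begin{abstract}
We describe the eventual paracanonical map of a variety $X$ in terms of the
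monodromy of its Albanese morphism. A counting argument then bounds its degree
by $2^{\dim X}$ and gives a short proof of Jiang's results on surfaces and
threefolds. Two assertions about Galois groups in the threefold theorem are
false as stated. We give counterexamples and prove the corrected assertions.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\geq 2$.
Throughout the paper, the Albanese morphism $a_X: X\to A_X$ is generically
finite onto its image and $\chi(X,\omega_X)>0$. Let $X^{(k)}\to X$ be the
\'etale cover induced by the multiplication $\mu_k$ by $k$ on $A_X$. Barja,
Pardini and Stoppino \cite{BPS1, BPS2} found a factorization
$$a_X: X\xrightarrow{\varphi_X} Z\to A_X,$$
unique up to birational equivalence, with the following property. For $k$
sufficiently large and divisible and $P\in\Pic^0(A_X)$ general, the map given by
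$|K_{X^{(k)}}\otimes P|$ is birationally the base change of $\varphi_X$ by
$\mu_k$. The map $\varphi_X$ is the \emph{eventual paracanonical map}. We take
$Z$ smooth and projective.

In \cite{BPS2} they showed that $\chi(Z,\omega_Z)$ is $0$ or
$\chi(X,\omega_X)$ and that $\deg\varphi_X\leq 4$ for surfaces. They asked
whether $\deg\varphi_X$ is bounded in each dimension. Jiang
\cite[Theorems 1.6 and 1.7]{J} classified the maps $\varphi_X$ for surfaces, and
stated for threefolds that
\begin{itemize}
\item[(A)] $\deg\varphi_X\leq 8$, and equality forces $Z$ to be birational to
$A_X$;
\item[(B)] if $\deg\varphi_X=8$, then $\varphi_X$ is birationally Galois with
group $(\Z/2\Z)^3$;
\item[(C)] if $\chi(Z,\omega_Z)>0$ and $\deg\varphi_X\geq2$, then $\varphi_X$ is
birationally Galois with group $\Z/2\Z$, $\Z/3\Z$ or $(\Z/2\Z)^2$.
\end{itemize}
His argument, the only one we know of, is a long analysis of cases according to
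the Kodaira dimension of $Z$ and the irregular fibrations of $X$. It uses the
Miyaoka--Yau and Severi inequalities, isotriviality arguments, and the
classification in \cite{CDJ} of threefolds with vanishing holomorphic Euler
characteristic.

We need none of these. We keep Jiang's starting point, that $\varphi_X$ is
governed by the M-regular part of $a_{X*}\omega_X$, but we look at this part on a
single general fibre $\Omega$ of $a_X$. There it is a space of functions on
$\Omega$, spanned by functions of the form
$$(1-g_1)\cdots(1-g_m)[x],\qquad m\leq n,$$
where $[x]$ is the indicator of a point and the $g_i$ are monodromy
transformations. The support of such a function has at most $2^n$ points and is
a union of fibres of $\varphi_X$. This answers the question of \cite{BPS2} in all
dimensions.

\begin{theo}\label{general}
We have $\deg\varphi_X\leq 2^n$, and if equality holds, then $Z$ is birational to
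$A_X$. If $\chi(Z,\omega_Z)>0$, then $\deg\varphi_X<2^{n-1}$.
\end{theo}

The same functions give the structure of $\varphi_X$ in low dimensions. For
surfaces we recover Jiang's theorem.

\begin{theo}\label{surface}
Let $n=2$ and assume that $\varphi_X$ is not birational. Then
$\chi(Z,\omega_Z)=0$, so $Z$ is not of general type. Either $\deg\varphi_X=2$, or
$Z$ is birational to $A_X$ and $\varphi_X$ is a birational $(\Z/2\Z)^2$-cover.
\end{theo}

For threefolds, (A) is true, but \emph{{\rm(B)} and {\rm(C)} are false as
stated}. The correct statement is the following, where $\Dih$ is the dihedral
group of order $8$.

\begin{theo}\label{threefold}
Let $n=3$. Then $\deg\varphi_X\in\{1,2,3,4,8\}$.
\begin{itemize}
\item[(1)] If $\deg\varphi_X=8$, then $Z$ is birational to $A_X$ and the
monodromy group of $\varphi_X$ is $(\Z/2\Z)^3$, $\Z/2\Z\times\Z/4\Z$ or
$\Z/2\Z\times\Dih$. Moreover, $\varphi_X$ is a birational $(\Z/2\Z)^3$-cover
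unless $a_X$ factors through a double cover of $A_X$ branched along fibres of a
homomorphism onto an elliptic curve.
\item[(2)] If $\chi(Z,\omega_Z)>0$ and $\deg\varphi_X\geq2$, then either
$\varphi_X$ is a birational $\Z/2\Z$-cover, or it becomes a birational
$\Z/3\Z$-cover after base change by an isogeny $\widetilde A\to A_X$ of degree at
most $2$. In the second case $a_X$ becomes a birational $(\Z/3\Z)^2$-cover.
\end{itemize}
\end{theo}

Both corrections are necessary. All three groups in (1) occur
(Example \ref{ex8}), and the isogeny in (2) cannot be omitted
(Example \ref{ex3}). On the other hand, the group $(\Z/2\Z)^2$ allowed in (C)
never occurs.

Several ingredients have antecedents. The description of $\varphi_X$ in
Lemma \ref{fibres} refines \cite[Proposition 1.5]{J} and extends the computation
for abelian covers in \cite[Lemma 5.1]{BPS2}. Proposition \ref{dichotomy} is an
elementary form of the principle that a simple perverse sheaf or Hodge module
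with Euler characteristic zero comes from a quotient abelian variety
\cite{KW, PPS}. We prove it by restriction to cosets, as Ein and Lazarsfeld do in
\cite{EL}. The products $\prod(1-g_i)$ were suggested by the method of Lettl and
Sun \cite{LS}, who bound the indices in an irredundant covering of an abelian
group by $m+1$ cosets by $2^m$; see \cite{S} for arbitrary groups.

\section{Notations and Preliminaries}

The \emph{monodromy group} of a generically finite dominant map is the group of
the Galois closure of the extension of function fields. If the extension itself
is Galois with group $G$, the map is a \emph{birational $G$-cover}. We write
$A=A_X$, $a=a_X$ and $V=a(X)$. Let $T\subset A$ be the largest abelian subvariety
with $V+T=V$, and let $t=\dim T\leq n$.

A coherent sheaf $\cF$ on $A$ is \emph{M-regular} if, for every $i>0$, the set of
$P\in\Pic^0(A)$ with $H^i(\cF\otimes P)\neq0$ has codimension $>i$. This property
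passes to finite direct sums, direct summands and twists by $\Pic^0(A)$. We use
three results of generic vanishing theory. In them, $Y$ is a smooth projective
variety and $b:Y\to A$ is generically finite onto its image.
\begin{itemize}
\item[(I)] For $P\in\Pic^0(A)$ general,
$\chi(Y,\omega_Y)=h^0(b_*\omega_Y\otimes P)$ \cite{GL}.
\item[(II)] The sheaf $b_*\omega_Y$ is a finite direct sum of sheaves
$p^*\cF\otimes Q$, where $p:A\to A/K$ is the quotient by an abelian subvariety
(possibly zero), $\cF$ is M-regular on $A/K$, and $Q\in\Pic^0(A)$ is torsion
(\cite[Theorem 1.1]{CJ}, see also \cite{PPS}).
\item[(III)] If $\cF$ is M-regular on $A$ and $k$ is sufficiently divisible, then
$\mu_k^*\cF\otimes P$ is globally generated for all $P\in\Pic^0(A)$
(\cite[Proposition 2.13]{PP} and \cite[Proposition 3.1]{D}).
\end{itemize}

\subsection{The Galois closure}
Let $G$ be the monodromy group of $X\to V$. Let $b:Y\to V$ be a smooth projective
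model of the Galois closure on which $G$ acts, and write $\C(X)=\C(Y)^H$. The
group $G$ acts faithfully and transitively on $\Omega=G/H$. We give the space
$\C^\Omega$ of functions on $\Omega$ its standard Hermitian product. We write
$[S]$ for the indicator of $S\subset\Omega$, and $\|f\|_1=\sum_x|f(x)|$.

For a finite-dimensional representation $R$ of $G$, set
$$\cE(R)=(b_*\omega_Y\otimes_\C R)^G.$$
This is a torsion-free sheaf on $V$, additive in $R$. It is a direct summand of
$b_*\omega_Y$ if $R$ is irreducible. A rational top-degree form on a smooth
variety is regular if and only if its pull-back to a smooth, proper, generically
finite cover is regular. So for any subgroup $H'\subset G$, the sheaf
$(b_*\omega_Y)^{H'}$ is the direct image of the canonical sheaf of a smooth model
of $Y/H'$. In particular $\cE(\C^\Omega)=a_*\omega_X$.

A general point $\eta\in Y$ identifies $\Omega$ with the fibre of $a$ over
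$v=b(\eta)$, by sending $gH$ to the image of $g^{-1}\eta$. Once a generator of
$\omega_V$ at $v$ is chosen, evaluation at $\eta$ identifies the fibre of $\cE(R)$
at $v$ with $R$, functorially in $R$. For $R=\C^\Omega$ this is the evaluation of
forms at the points of $a^{-1}(v)$.

For a prime divisor $D\subset V$, let $N_D$ be the subgroup of $G$ generated by
the inertia groups over $D$, that is, by the elements which fix pointwise some
prime divisor of $Y$ mapping onto $D$. It is a normal subgroup. We say that $R$
is \emph{ramified along} $D$ if $N_D$ acts non-trivially on $R$.

\begin{defi}
A family of prime divisors of $V$ is \emph{rigid} if no non-zero abelian
subvariety of $T$ preserves each of its members. An irreducible representation of
$G$ is \emph{essential} if the divisors along which it is ramified form a rigid
family. We denote by $W\subset\C^\Omega$ the sum of the essential irreducible
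subrepresentations.
\end{defi}

\begin{prop}\label{dichotomy}
Let $R$ be an irreducible representation of $G$. If $R$ is essential, then
$\cE(R)$ is M-regular. Otherwise $H^0(\cE(R)\otimes P)=0$ for $P\in\Pic^0(A)$
general.
\end{prop}

\begin{proof}
Suppose that $\cE(R)$ is not M-regular. It is a direct summand of $b_*\omega_Y$,
so it has a non-zero projection to some summand $p^*\cF\otimes Q$ in (II) with
$K\neq0$. That summand is torsion-free on $V$, so its support is $V$ and
$K\subset T$. Let $L\subset V$ be a general coset of $K$. Then $Y_L=b^{-1}(L)$ is
smooth and generically finite over $L$, and $b_*\omega_Y|_L=b_*\omega_{Y_L}$ by
generic base change. On $L$ the sheaf $p^*\cF\otimes Q$ is a sum of copies of
$Q|_L$, so $\Hom(\cE(R)|_L,Q|_L)\neq0$. Serre duality and
Grauert--Riemenschneider vanishing give a $G$-isomorphism
$$\Hom(b_*\omega_{Y_L},Q|_L)\simeq H^0(Y_L,b^*Q).$$
Hence $R$ occurs in $H^0(Y_L,b^*Q)$.

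Let $D\subset V$ be a prime divisor not preserved by $K$, and let $g\in G$ fix
pointwise a prime divisor $D'\subset Y$ mapping onto $D$. Since $D+K=V$, the
divisor $D'$ maps onto $V/K$, hence onto the Stein factorization of $Y\to V/K$.
So $D'$ meets every component of $Y_L$. For $s\in H^0(Y_L,b^*Q)$, the section
$gs-s$ vanishes on $D'\cap Y_L$. As $Q$ is torsion, it vanishes identically. Thus
$N_D$ acts trivially on $R$. So $K$ preserves every divisor along which $R$ is
ramified, and $R$ is not essential.

Now suppose that some $0\neq K\subset T$ preserves every divisor along which $R$
is ramified. The complement $V^\circ$ of these divisors in the smooth locus of $V$
is preserved by $K$. By purity of the branch locus, the normalization of
$V^\circ$ in $\C(Y)^{\ker R}$ is \'etale over $V^\circ$. So $\cE(R)|_{V^\circ}$ is
the tensor product of $\omega_{V^\circ}$ with a vector bundle trivialized by a
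finite \'etale cover. Also $\omega_{V^\circ}$ is trivial on every coset of $K$ in
$V^\circ$. If $P|_K$ is not torsion, $\cE(R)\otimes P$ therefore has no non-zero
section on any of these cosets, and so none on $V$. We conclude by
semicontinuity.
\end{proof}

Since $\chi(X,\omega_X)>0$, the proposition and (I) show that $W\neq0$. By
transitivity, the linear forms $\mathrm{ev}_x:W\to\C$, $f\mapsto f(x)$, all have
the same non-zero norm.

\begin{lemm}\label{fibres}
Two points $x,y\in\Omega$ have the same image under $\varphi_X$ if and only if
$\mathrm{ev}_x$ and $\mathrm{ev}_y$ are proportional.
\end{lemm}

\begin{proof}
Take $k$ sufficiently large and divisible and $P$ general. The direct image of
$\omega_{X^{(k)}}\otimes P$ on $A$ is
$(\mu_k^*\cE(W)\otimes P)\oplus(\mu_k^*\cE(W^\perp)\otimes P)$. By
Proposition \ref{dichotomy} and (III), the first summand is globally generated.
The second has no non-zero section, by the same proposition and because
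$\mu_{k*}\mathscr{O}_A$ is a sum of torsion line bundles. A general fibre of
$X^{(k)}\to\mu_k^{-1}(V)$ is a copy of $\Omega$, and we see that the restrictions
to it of the sections of $\omega_{X^{(k)}}\otimes P$ form exactly the space $W$.
The lemma follows from the defining property of $\varphi_X$.
\end{proof}

\subsection{Generators of $W$}
For a normal subgroup $N\subset G$, put $e_N=\frac1{|N|}\sum_{g\in N}g$. On
$\C^\Omega$ this is the orthogonal projection which averages over $N$-orbits. On
an irreducible representation it is the identity if $N$ acts trivially, and zero
otherwise. We have $e_Ne_{N'}=e_{NN'}=e_{N'}e_N$.

Given a sequence $\bD=(D_1,\dots,D_m)$ of prime divisors of $V$, we always write
$$N_i=N_{D_i},\qquad e_i=e_{N_i},\qquad
W_\bD=(1-e_1)\cdots(1-e_m)\,\C^\Omega.$$
Thus $W_\bD$ is the sum of the irreducible subrepresentations ramified along all
the $D_i$. We call $\bD$ a \emph{frame} if it is rigid, $m\leq t$, and
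$W_\bD\neq0$. The order of the $D_i$ plays no role here.

\begin{lemm}\label{span}
The space $W$ is the sum of the $W_\bD$ over all frames $\bD$. For any sequence
$\bD$, the space $W_\bD$ is spanned by the functions
\begin{equation}\label{gen}
(1-g_1)\cdots(1-g_m)[x],\qquad g_i\in N_i,\quad x\in\Omega.
\end{equation}
\end{lemm}

\begin{proof}
Clearly $W_\bD\subset W$ if $\bD$ is rigid. Any rigid family contains a rigid
subfamily with at most $t$ members: choose them one at a time, so that the
dimension of their common stabilizer in $T$ drops at each step. Hence every
essential subrepresentation lies in $W_\bD$ for some frame $\bD$.

The operator $1-e_i$ is the average of the operators $1-g$ with $g\in N_i$, and
$(1-e_i)(1-g)=1-g$ for these $g$. So $(1-e_i)R=\sum_{g\in N_i}(1-g)R$ for every
representation $R$ of $G$. The second statement follows by induction on $m$.
\end{proof}

\section{The degree of $\varphi_X$}

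Call $x,y\in\Omega$ equivalent if $\mathrm{ev}_x=\mathrm{ev}_y$, and call the
equivalence classes \emph{cells}. The group $G$ permutes the cells transitively.
We denote their common cardinality by $c$. The next lemma contains the
alternative of \cite{BPS2} recalled in the introduction.

\begin{lemm}\label{cells}
Either $\deg\varphi_X=c$ and $\chi(Z,\omega_Z)=\chi(X,\omega_X)$, or
$\deg\varphi_X=2c$ and $\chi(Z,\omega_Z)=0$.
\end{lemm}

\begin{proof}
The forms $\mathrm{ev}_x$ have equal norms and $W$ is spanned by real functions,
so two of these forms are proportional only if they agree up to sign. By
Lemma \ref{fibres} and transitivity, either every fibre of $\varphi_X$ in $\Omega$
is one cell, or every fibre consists of two cells on which each $f\in W$ takes
opposite values. Let $R_Z\subset\C^\Omega$ consist of the functions constant on
these fibres. The direct image of $\omega_Z$ on $A$ is $\cE(R_Z)$. In the first
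case $W\subset R_Z$, and in the second $R_Z\subset W^\perp$. Now apply (I) and
Proposition \ref{dichotomy}.
\end{proof}

If $t=0$, every family is rigid, so $W=\C^\Omega$ and $c=1$. If $t>0$, every frame
has length $m\geq1$. A non-zero function $w$ of the form \eqref{gen} for such a
frame is integer-valued, is constant on cells, and has sum zero. So the sum of
its positive values is a positive multiple of $c$, and
\begin{equation}\label{count}
2c\ \text{ divides }\ \|w\|_1,\qquad 0<\|w\|_1\leq 2^m\leq 2^t\leq 2^n.
\end{equation}
In both cases
\begin{equation}\label{bound}
\deg\varphi_X\leq 2c\leq 2^n.
\end{equation}
It remains to understand the large values of $c$.

\begin{lemm}\label{large}
Assume that $c>2^{n-2}$, and let $\bD$ be a frame. Then $V=T=A$, and:
\begin{itemize}
\item[(1)] $\bD$ has length $n$, and no two of the $N_i$ have the same orbits on
$\Omega$;
\item[(2)] every non-zero function \eqref{gen} equals $[F]-[F']$ for two cells
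$F\neq F'$;
\item[(3)] for every prime divisor $D$, either $N_D$ preserves each cell, or $D$
forms a frame together with $n-1$ of the $D_i$;
\item[(4)] the only non-empty subset of $\Omega$ preserved by all the groups
$N_D$ is $\Omega$.
\end{itemize}
\end{lemm}

\begin{proof}
We have $c>1$, so $t>0$. As $4c>2^n$, \eqref{count} gives $m=t=n$ and
$\|w\|_1=2c$. This proves (2). It also shows that $V$ is a translate of $T$,
hence equal to $A$. If $N_i$ and $N_j$ had the same orbits for some $i\neq j$, we
could delete $D_j$ without changing $W_\bD$. By Lemma \ref{span}, the function
$w$ could then be chosen with $\|w\|_1\leq2^{n-1}<2c$, which is impossible. This
proves (1).

If $N_D$ acts trivially on $W_\bD$, it fixes $[F]-[F']$ and all its
$G$-translates, so it preserves each cell. Otherwise some irreducible
subrepresentation of $W_\bD$ is ramified along $D,D_1,\dots,D_n$. Since $T=A$
does not preserve $D$, we can extract a frame from this family as in
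Lemma \ref{span}, starting with $D$. By (1) it has length $n$. This proves (3).

Let $N$ be generated by all the $N_D$. By purity, the normalization of $A$ in
$\C(Y)^{NH}$ is \'etale over $A$. So it is an abelian variety through which $a$
factors. The universal property of $a$ gives $NH=G$, which is (4).
\end{proof}

\begin{prop}\label{extremal}
Assume that $c=2^{n-1}$. Then $\Omega$ consists of two cells $F,F'$, and $W$ is
spanned by $w=[F]-[F']$. Hence $\deg\varphi_X=2^n$ and $Z$ is birational to $A$.
\end{prop}

\begin{proof}
Take a frame and a non-zero function \eqref{gen}. Write it as
$$w=u-g_1u=[F]-[F'],\qquad u=(1-g_2)\cdots(1-g_n)[x].$$
Then $\|u\|_1\leq c$. Since $n\geq2$, the function $u$ has sum zero, so it takes
both signs. Let $g\in N_1$ with $gu\neq u$. By Lemma \ref{large}(2),
$u-gu=[F_1]-[F_1']$ for two cells $F_1,F_1'$. Thus
$\|u-gu\|_1=2c\geq\|u\|_1+\|gu\|_1$, and there is no cancellation: $u-gu$ is
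positive where $u$ is positive, and negative where $u$ is negative. So $F_1$ and
$F_1'$ are determined by $u$, and $u-gu=w$.

The $N_1$-orbit of $u$ is therefore $\{u,u-w\}$. It follows that $N_1$ preserves
$\{w,-w\}$, and hence $F\cup F'$. Since $N_1$ is normal, all its orbits on the set
of cells have at most two elements. Reordering the frame, we get the same for
each $N_i$. But $e_iw=0$, so $F$ and $F'$ lie in the same $N_i$-orbit. Hence the
orbits of every $N_i$ on the set of cells are the $G$-translates of $\{F,F'\}$.

We have shown that, in any frame, all the groups have the same orbits on the set
of cells. By Lemma \ref{large}(3), every $N_D$ preserves $F\cup F'$, and by
Lemma \ref{large}(4), $\Omega=F\cup F'$. The elements of $W$ are constant on cells
and have sum zero, so $W=\C w$. By Lemma \ref{fibres}, $\Omega$ is a single fibre
of $\varphi_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
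The bound is \eqref{bound}. Equality forces $c=2^{n-1}$, and then
Proposition \ref{extremal} applies. If $\chi(Z,\omega_Z)>0$, then
$\deg\varphi_X=c\leq2^{n-1}$ by Lemma \ref{cells}, and the same proposition
excludes equality.
\end{proof}

When $c=2^{n-1}$, we fix a frame and use the following notation. Let
$G^+\subset G$ be the stabilizer of $w$, a subgroup of index $2$, and let
$M_i=N_i\cap G^+$. Each $M_i$ is normal in $G$. It has index $2$ in $N_i$, because
$e_iw=0$.

\begin{lemm}\label{two}
If $c=2^{n-1}$, then on each irreducible subrepresentation $R\subset\C^\Omega$ the
group $M_i$ acts trivially for at least two indices $i$.
\end{lemm}

\begin{proof}
This is clear if $R=\C w$ or $R=\C[\Omega]$. Otherwise, consider the irreducible
subrepresentation $wR$ obtained by pointwise multiplication by $w$. As $w^2=1$,
neither $R$ nor $wR$ lies in $W_\bD=\C w$. So some $N_i$ acts trivially on $R$ and
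some $N_j$ acts trivially on $wR$. We have $i\neq j$ since $N_i\not\subset G^+$.
Both $M_i$ and $M_j$ act trivially on $R$.
\end{proof}

\section{Surface case}

\begin{proof}[Proof of Theorem \ref{surface}]
By \eqref{bound}, $c\leq2$. If $c=1$, then $\deg\varphi_X=2$ and
$\chi(Z,\omega_Z)=0$ by Lemma \ref{cells}. If $c=2$, then
$\deg\varphi_X=|\Omega|=4$ and $Z$ is birational to $A$ by
Proposition \ref{extremal}. Lemma \ref{two} gives $M_1=M_2=1$. So $N_1$ and $N_2$
are normal of order $2$, hence central, and they are distinct by
Lemma \ref{large}(1). A central subgroup acts freely on $\Omega$, so
$N_1N_2\simeq(\Z/2\Z)^2$ acts transitively. Then $H$ fixes every point of
$\Omega$, so $H=1$ and $G=N_1N_2$.
\end{proof}

\section{Threefold case}

Let $n=3$, so that $c\leq4$. If $c\leq2$, Lemma \ref{cells} gives
$\deg\varphi_X\in\{1,2,4\}$, with $\deg\varphi_X\leq2$ when $\chi(Z,\omega_Z)>0$.
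Theorem \ref{threefold} then holds. We treat the two remaining values of $c$ and
then give the examples.

\subsection{The case $c=4$}
By Proposition \ref{extremal}, $\deg\varphi_X=8$ and $Z$ is birational to $A$. So
$G$ is the monodromy group of $\varphi_X$, and we must prove
Theorem \ref{threefold}(1).

For $i\neq j$, Lemma \ref{two} gives $(1-e_{M_i})(1-e_{M_j})=0$ on $\C^\Omega$.
Applying this to $[x]$ and evaluating at $x$, we get
$$1-\frac1{|M_ix|}-\frac1{|M_jx|}+\frac1{|M_iM_jx|}=0.$$
So $M_i$ or $M_j$ fixes $x$ and, being normal, is trivial. We may therefore assume
that $M_1=M_2=1$. As for surfaces, $N_1$ and $N_2$ are generated by distinct
central involutions $\sigma_1,\sigma_2$, and
$$G=N_1\times G^+=N_2\times G^+.$$
The group $G^+$ acts transitively on the four points of $F$, and faithfully since
$F'=\sigma_1F$. It contains and centralizes the involution $\sigma_1\sigma_2$,
which has no fixed point. So $G^+$ is a transitive subgroup of
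$\Dih\subset\mathfrak S_4$, that is, $(\Z/2\Z)^2$, $\Z/4\Z$ or $\Dih$. In the first
case $G\simeq(\Z/2\Z)^3$ has order $|\Omega|$, and $\varphi_X$ is a birational
$G$-cover.

In the other two cases, every non-trivial normal subgroup of $G^+$ contains
$\sigma_1\sigma_2$. Since $N_1N_2$ acts freely on $\Omega$, for $i=1,2$ there is an
irreducible $R_i\subset\C^\Omega$ on which $\sigma_i=1$ and $\sigma_1\sigma_2=-1$.
Its kernel is exactly $N_i$. As $R_i\not\subset W$, some abelian subvariety
$K_i\neq0$ preserves every $D$ with $N_D\not\subset N_i$. Each member of our frame
is preserved by $K_1$ or by $K_2$, so $K_1\cap K_2$ is finite and
$\dim(K_1+K_2)\geq2$. The two orbits of $N_1N_2$ on $\Omega$ define an
intermediate double cover of $A$. Its branch divisor is non-empty by
Lemma \ref{large}(4). Each component $D$ of it has $N_D\not\subset N_1N_2$, so is
preserved by $K_1+K_2$. Hence $A/(K_1+K_2)$ is an elliptic curve and the branch
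divisor is a union of fibres over it. \qed

\subsection{The case $c=3$}
We show that $\deg\varphi_X=3$ and that the second alternative of
Theorem \ref{threefold}(2) holds. Note that Lemma \ref{large} applies.

Let $\bD$ be any frame. Let $n_i$ be the common size of the $N_i$-orbits on
$\Omega$, ordered so that $2\leq n_1\leq n_2\leq n_3$. We use two elementary facts.
\begin{itemize}
\item[(a)] The number $|N_iN_jx|$ divides $n_in_j$. Indeed, the $N_j$-orbits in
this set form a quotient of the transitive $N_i$-set $N_ix$.
\item[(b)] If parts $S,S'$ of two $G$-invariant partitions of $\Omega$ meet, then
$|S\cap S'|$ divides $|S|$. Indeed, $G$ permutes the non-empty intersections
transitively.
\end{itemize}

\medskip\noindent
\textbf{Step 1.} \emph{We have $n_1\geq3$.}

Suppose that $n_1=2$. Let $\sigma$ be the involution of $\Omega$ which exchanges
the two points of each $N_1$-orbit. It commutes with $G$, and
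$E=(1-e_1)\C^\Omega$ is its $(-1)$-eigenspace. By Lemma \ref{large}(2), the
subspace $W_\bD\subset E$ is spanned by functions $[F]-[\sigma F]$, with $F$ a
cell. So $\dim W_\bD\leq|\Omega|/6$, while $\dim E=|\Omega|/2$.

If $n_2=2$, then $N_2$ defines a second such involution $\sigma'$, and
$\sigma'F=\sigma F$ for these cells. Since $\sigma$ permutes the $N_2$-orbits, it
commutes with $\sigma'$. So $\sigma\sigma'$ has square $1$ and preserves the three
points of $F$, and thus fixes one of them. As it commutes with $G$, it is the
identity. This contradicts Lemma \ref{large}(1).

If $n_2\geq3$, consider the orthogonal complement $e_2E+e_3E$ of $W_\bD$ in $E$. It
has dimension at least $|\Omega|/3$. The space $e_iE$ consists of the
$\sigma$-anti-invariant functions on the set of $N_i$-orbits, so
$\dim e_iE\leq|\Omega|/(2n_i)$. This forces $n_2=n_3=3$ and $e_2E\cap e_3E=0$. But
$S=N_2N_3x$ has odd cardinality by (a), so $\sigma S\neq S$. Then
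$[S]-[\sigma S]$ is a non-zero element of $e_2E\cap e_3E$, a contradiction.

\medskip\noindent
\textbf{Step 2.} \emph{All $n_i$ equal $3$, and no $N_i$-orbit is a cell. For each
$x$, the sets $N_iN_jx$ with $i\neq j$ coincide, and form a union of three cells.}

Let $x\neq y$ lie in one cell. Then $z=[x]-[y]$ is orthogonal to $W_\bD$. The
commuting orthogonal projections $e_i$ have common kernel $W_\bD$, so on
$W_\bD^\perp$ the eigenvalues of $e_1+e_2+e_3$ lie in $\{1,2,3\}$. Also
$\langle e_iz,z\rangle$ is $0$ if $y\in N_ix$, and $2/n_i$ otherwise. By Step 1,
$$2=\langle z,z\rangle\leq\sum_{i=1}^3\langle e_iz,z\rangle
\leq\sum_{i=1}^3\frac2{n_i}\leq2.$$
Hence $n_i=3$ and $y\notin N_ix$ for all $i$, and $z$ lies in the eigenspace with
eigenvalue $1$. The last condition gives $e_ie_jz=0$, that is, $y\in N_iN_jx$, for
$i\neq j$.

For $\{i,j,k\}=\{1,2,3\}$, the set $N_iN_jx\cap N_iN_kx$ thus contains the four
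points of $N_ix\cup\{y\}$. Its cardinality divides $9$ by (a) and (b), so it is
$9$. Therefore the three sets $N_iN_jx$ coincide with $\Pi=N_1N_2N_3x$. This orbit
has nine points and contains the cell of each of them.

\medskip\noindent
\textbf{Step 3.} \emph{Conclusion.}

Steps 1 and 2 hold for every frame. By Lemma \ref{large}(3), every group $N_D$
therefore preserves $\Pi$ and has orbits of size at most $3$. By
Lemma \ref{large}(4), $\Omega=\Pi$. Since $\deg\varphi_X\in\{3,6\}$ divides
$|\Omega|=9$, it equals $3$.

The cells and the orbits of $N_1$, $N_2$, $N_3$ give four distinct $G$-invariant
partitions of $\Omega$ into triples. By (b), triples from different partitions
share at most one point. So they are the four parallel classes of an affine plane
of order $3$, which is necessarily $\F_3^2$. The group $G$ preserves each class,
so it consists of maps $x\mapsto\pm x+\beta$. Its order is divisible by $9$, so it
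contains the group $G_0\simeq(\Z/3\Z)^2$ of translations, with index at most $2$.

A normal subgroup of $G$ which contains a map $x\mapsto-x+\beta$ contains the
commutators of this map with $G_0$, and these make up all of $G_0$. No $N_D$ is
transitive, so every $N_D$ lies in $G_0$. By purity, the normalization
$\widetilde A$ of $A$ in $\C(Y)^{G_0}$ is an \'etale cover of degree at most $2$.
Since $G_0$ acts simply transitively on $\Omega$, the variety
$X\times_A\widetilde A$ is birational to $Y$. It is thus a birational $G_0$-cover
of $\widetilde A$, and hence a birational $\Z/3\Z$-cover of
$Z\times_A\widetilde A$. This completes the proof of Theorem \ref{threefold}. \qed

\subsection{Examples}
The following construction is a variation on the threefold of Ein and Lazarsfeld
\cite{EL} and on \cite[Example 4.16]{J}.

Let $\Gamma$ be a finite group generated by two elements $\alpha,\beta$. Let
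$\Gamma_1,\Gamma_2,\Gamma_3$ be non-trivial abelian normal subgroups containing
$[\alpha,\beta]$. Each $\Gamma_i$ has generators $\gamma_1,\dots,\gamma_r$ with
$[\alpha,\beta]\gamma_1\cdots\gamma_r=1$. By the Riemann existence theorem, there
is a connected $\Gamma$-cover $C_i\to E_i$ of an elliptic curve whose inertia
groups generate $\Gamma_i$. Set $C=C_1\times C_2\times C_3$ and
$N=\Gamma_1\times\Gamma_2\times\Gamma_3$. Let $\Delta\subset\Gamma^3$ be the
diagonal, and let $X$ be a resolution of $C/\Delta$.

We have $q(X)=\dim H^0(C,\Omega_C^1)^\Delta=3$. So $A_X$ is the largest \'etale
cover of $E_1\times E_2\times E_3$ through which $X$ factors, namely $C/N\Delta$.
Thus $\Omega=N\Delta/\Delta$ is the abelian group $N/(N\cap\Delta)$. The group $N$
acts on it by translations, $\Delta$ acts by conjugation, and $G$ is the image of
$N\Delta$.

The branch divisors are components of fibres of the three maps $A_X\to E_i$. A
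family of them is rigid exactly when all three indices occur, and the inertia
groups for the index $i$ generate the image of $\Gamma_i$. Hence
$W=\prod_i(1-e_{\Gamma_i})\C^\Omega$. In other words, \emph{$W$ is spanned by the
characters $(\psi_1,\psi_2,\psi_3)$ of $N$ which are trivial on $N\cap\Delta$ and
have all $\psi_i\neq1$.} If there is such a character, then $\chi(X,\omega_X)>0$
by Proposition \ref{dichotomy}, (I) and (III), none of which uses this
inequality.

\begin{exam}\label{ex8}
Let $\Gamma$ be $(\Z/2\Z)^2$, $\Z/4\Z$ or $\Dih$, and let $\zeta$ be a central
involution. Take $\Gamma_1=\Gamma_2=\langle\zeta\rangle$, and let $\Gamma_3$ be a
subgroup of order $4$ containing $\zeta$. Then $N\cap\Delta$ is generated by
$(\zeta,\zeta,\zeta)$, and $\Omega\simeq\Z/2\Z\times\Gamma_3$ has $8$ elements. A
character in $W$ has $\psi_1(\zeta)=\psi_2(\zeta)=-1$, so $\psi_3$ is the unique
non-trivial character of $\Gamma_3/\langle\zeta\rangle$. Thus $\dim W=1$. By
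Lemma \ref{fibres}, $\varphi_X$ is birationally equivalent to $a_X$ and has degree
$8$.

If $\Gamma$ is abelian, $\Delta$ acts trivially and $\varphi_X$ is a birational
$(\Z/2\Z\times\Gamma)$-cover. For $\Gamma=\Z/4\Z$ this contradicts (B), even after
base change by any isogeny. If $\Gamma=\Dih$, then $\Delta$ acts non-trivially on
$\Omega$ and fixes the origin. So $\varphi_X$ is not Galois, and
$G\simeq\Z/2\Z\times\Dih$ by Theorem \ref{threefold}.
\end{exam}

\begin{exam}\label{ex3}
Let $\Gamma=\mathfrak S_3$, and let each $\Gamma_i$ be its subgroup of order $3$.
Then $\Omega=\F_3^3/\langle(1,1,1)\rangle$, and $W$ is spanned by the two
characters $\xi^{\pm(x_1+x_2+x_3)}$, where $\xi$ is a primitive cube root of unity.
The cells are the level sets of $x_1+x_2+x_3$, so $c=3$. As $|\Omega|$ is odd,
Lemma \ref{cells} gives $\deg\varphi_X=3$ and
$\chi(Z,\omega_Z)=\chi(X,\omega_X)>0$. An involution in $\Delta$ acts on $\Omega$
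as $-1$. It fixes the origin and exchanges the other two points of its cell. So
$\varphi_X$ is not birationally Galois, contrary to (C).
\end{exam}

\begin{rema}
The examples locate the two gaps in \cite{J}. The proof of
\cite[Proposition 4.20]{J} asserts that a certain map of fibres $X_c\to X'_c$ is
birational. In Example \ref{ex8} with $\Gamma=\Z/4\Z$, this map has degree $2$.
The reduction in \cite[Remark 2.8]{J} replaces $\varphi_X$ by its base change
under an isogeny. Example \ref{ex3} shows that the Galois property does not
descend under such a base change.
\end{rema}

\end{document}
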